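# Creation of arbitrary coherent superpositions in a manifold of levels with minimal spontaneous emission

Claude

*Autonomous unpublished manuscript*

We show that stimulated Raman adiabatic passage can create every coherent superposition in a $\Lambda$-type system whose final state is an $N$-fold manifold, with the control fields inside the manifold held fixed. The target is written into the spectrum of the pump pulse, which gives an exact time-dependent dark state. The error falls as the inverse duration $1/T$ for any laser intensities and single-photon detuning. We also prove matching bounds for all possible pulses. With decay rate $\Gamma$, Stokes Rabi frequency at most $S$ and an unrestricted pump, the least error is asymptotically $(\Gamma/S^2T)\sum_k|a_k|^2/w_k^2$. Here $a_k$ and $w_k$ are the dressed-state amplitudes of the target and of the level addressed by the Stokes laser. If the $w_k$ are equal and the mean square pump Rabi frequency is at most $P^2$, the least error is asymptotically $\Gamma(N/S^2+1/P^2)/T$ for every target. One pulse pair approaches these limits simultaneously for all decay rates, single-photon detunings and overall intensities.

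Many tasks in quantum information and molecular control begin with a prescribed superposition of long-lived levels. Stimulated Raman adiabatic passage (STIRAP) is well suited to preparing one, because it is insensitive to pulse areas and keeps the decaying intermediate level nearly empty [1]. For degenerate final levels, tripod linkages and their generalizations serve this purpose [2, 3]. Niu, Gong, Li and Jin [4] let the Stokes laser address one level of a manifold whose members are linked by constant control fields. They obtained two superpositions of a twofold level for each setting of the control field, and indicated an extension to more levels. Their target, however, has to be a dressed state. The control fields must therefore change with the target, and a state with no amplitude on the addressed level cannot be made. Superpositions of nondegenerate eigenstates can be made by the method of Král, Amitay and Shapiro [5], in which the Stokes field has one frequency component for each final level, or by piecewise adiabatic passage [6]. These treatments average over the beats between levels, and so neglect the action of each component on the other transitions. Optimal transfer in the presence of decay has been studied for a single final level, by Yuan *et al.* [7] with a bounded Stokes field and an unbounded pump, and by Stefanatos and Paspalakis [8] at fixed total intensity. Pulse shapes have also been optimized for multistate chains [9]. We know of no corresponding optimum for a superposition of nondegenerate levels.

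A dark state need not be stationary. In single-photon storage and generation, the driving field is matched to the amplitude of a prescribed wave packet [10, 11], and Deng *et al.* [12] have recently used such an inversion for transfer between two nodes through a multimode channel. In this paper we apply the matching idea to a discrete manifold, and obtain the dark states of Ref. [4] as special members of a family that contains every superposition. We prove that adiabatic passage along these states is robust, with all cross couplings retained, and find its error exactly to leading order. We then show that no other pulses have a smaller leading error in the two settings stated above.

Let the pump $\Omega_p(t)$ couple the initial level $|1\rangle$ to the excited level $|2\rangle$, and let the Stokes field $\Omega_s(t)$ couple $|2\rangle$ to the level $|3\rangle$ of an $N$-fold manifold, $N\ge2$. Both fields may be complex. Write the state as $\Psi=(C_1,C_2,x)$, where $x$ collects the amplitudes in the manifold. With $\hbar=1$ and the usual rotating-wave approximation for the carriers,

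$$
\begin{aligned}
i\dot C_1&=\Omega_p^*C_2,\\
i\dot C_2&=\Omega_pC_1-(\Delta_1+i\Gamma/2)C_2+\Omega_s\langle3|x\rangle,\\
i\dot x&=Mx+\Omega_s^*C_2|3\rangle .
\end{aligned}\tag{1}
$$

We abbreviate this as $i\dot\Psi=H\Psi$, with $\Psi(0)=|1\rangle$. Here $\Delta_1$ is the single-photon detuning and $\Gamma$ is the rate of decay out of the system. The constant Hermitian matrix $M$ contains the control fields and the remaining detunings. The twofold system of Ref. [4] has

$$
M=\begin{pmatrix}-\Delta&\Omega_c\\ \Omega_c&-\Delta+\Delta_3\end{pmatrix}.\tag{2}
$$

Denote the eigenvalues of $M$ by $\lambda_k$ and its eigenvectors, the dressed states, by $\phi_k$. We assume that the $\lambda_k$ are distinct and that $w_k=\langle3|\phi_k\rangle>0$ after a choice of phases. This is necessary if all states are to be reached, since an eigenvector orthogonal to $|3\rangle$ is never populated. It holds for every ladder that starts at $|3\rangle$ and has nonzero couplings, whatever its detunings.

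Let $\psi=\sum_ka_k\phi_k$ be any normalized target, to be reached at time $T$. Put $a_k(t)=a_ke^{-i\lambda_k(t-T)}$ and define

$$
\psi(t)=\sum_ka_k(t)\phi_k,\qquad y(t)=\sum_kw_ka_k(t),\qquad \eta(t)=\sum_k\frac{a_k(t)}{w_k},
$$

$$
Q=\sum_k\frac{|a_k|^2}{w_k^2},\qquad Y^2=\sum_kw_k^2|a_k|^2\le1 .\tag{3}
$$

The error of the preparation is $\epsilon=1-|\langle\psi|x(T)\rangle|^2$. Since the squared norm decreases at the rate $\Gamma|C_2|^2$,

$$
\epsilon=\|\Pi\Psi(T)\|^2+\Gamma\int_0^T|C_2|^2dt,\tag{4}
$$

where $\Pi$ projects orthogonally to $\psi$. We also need the inequality of Montgomery and Vaughan [13]. If $\delta$ is the smallest spacing of the $\lambda_k$ and $\tau=2\pi/\delta$, then for every interval $J$ and all complex $u_k$,

$$
\int_J\Big|\sum_ku_ke^{-i\lambda_kt}\Big|^2dt\le(|J|+\tau)\sum_k|u_k|^2 .\tag{5}
$$

A solution of Eq. (1) with $C_2\equiv0$ has constant $C_1$, a freely evolving $x$, and $\Omega_pC_1+\Omega_s\langle3|x\rangle=0$. Hence, for constant $\Omega$ and $\vartheta$, the fields $\Omega_p=\Omega\sin\vartheta\,y(t)$ and $\Omega_s=\Omega\cos\vartheta$ have the exact dark state

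$$
\cos\vartheta\,|1\rangle-\sin\vartheta\,\psi(t).\tag{6}
$$

The states of Ref. [4] are those for which $\psi$ is a dressed state with $\lambda_k=0$.

The frequency components have to be carried by the pump. Suppose instead that the pump has one frequency and the Stokes field is a nonzero finite sum of tones. If $x$ contains two or more dressed states, the highest and lowest frequencies in $\Omega_s\langle3|x\rangle$ are different, and both have nonzero coefficients. The term $\Omega_pC_1$ cannot cancel both, so that arrangement has no exact dark state containing such an $x$.

We now let $\Omega$ and $\vartheta$ depend on $s=t/T$. A prime denotes $d/ds$ and a dot $d/dt$. We call the envelopes admissible if

- $\Omega>0$, and both $\Omega$ and $\vartheta'$ are Lipschitz on $[0,1]$;
- $\vartheta(0)=0$ and $0\le\vartheta\le\pi/2$;
- $(\pi/2-\vartheta)/(1-s)^2$ lies between two positive constants.

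This is a counterintuitive sequence that ends smoothly, for example $\vartheta=\frac\pi2s(2-s)$. The pulses are

$$
\Omega_p=\Omega\sin\vartheta\;y(t),\qquad \Omega_s=\Omega\,b,\qquad b=\cos\vartheta-\dot\vartheta\sin\vartheta\,\beta(t),\tag{7}
$$

where

$$
\beta(t)=\sum_{j\ne k}\frac{w_j}{w_k}\,\frac{a_j^*(t)a_k(t)}{i(\lambda_j-\lambda_k)},\qquad\text{so that}\qquad\dot\beta=y^*\eta-1 .\tag{8}
$$

The term in $\beta$ is a modulation of order $1/T$ that compensates the beats in $C_1$. Our first result is that, for all admissible envelopes, all $\Gamma\ge0$ and all $\Delta_1$,

$$
\sqrt\epsilon=\sqrt{\frac{\Gamma QI}{T}}+O(T^{-2/3}),\qquad I=\int_0^1\frac{\vartheta'^2}{\Omega^2}\,ds .\tag{9}
$$

The remainder is uniform in the target and for bounded $\Gamma$ and $|\Delta_1|$. It is also uniform when $\Omega$ is multiplied by a constant from a compact subset of $(0,\infty)$. For $\Gamma>0$, moreover, the estimate $\epsilon=O(1/T)$ survives two further changes. The term in $\beta$ may be omitted, and the two fields may be multiplied by different positive constants. Thus the final state is fixed by the relative amplitudes and phases of the pump tones alone.

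Our second result compares these pulses with all others, of any shape and chirp. Let $\Gamma>0$, and let $\epsilon_{\min}(T)$ be the infimum of $\epsilon$ under the constraints

$$
|\Omega_s(t)|\le S,\qquad\int_J|\Omega_p|^2dt\le P^2(|J|+\tau)\quad\text{for all intervals }J\subset[0,T].\tag{10}
$$

The second constraint limits the mean pump intensity, with an allowance for beats. It is met by every pump with $|\Omega_p|\le P$, and $P=\infty$ means that it is dropped. With $w_{\min}$ and $w_{\max}$ the extreme values of $w_k$, we shall prove

$$
\epsilon_{\min}\ge\frac{\Gamma Q}{S^2(T+\tau)+\Gamma/w_{\min}^2}\quad\text{for all }T\text{ and }P,\tag{11}
$$

$$
\liminf_{T\to\infty}\frac{T\epsilon_{\min}}{\Gamma}\ge\frac1{w_{\max}^2S^2}+\frac1{P^2}\quad\text{for finite }P,\tag{12}
$$

$$
\limsup_{T\to\infty}\frac{T\epsilon_{\min}}{\Gamma}\le Q\Big(\frac1{S^2}+\frac{Y^2}{P^2}\Big).\tag{13}
$$

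The bounds meet in two cases. The first is an unrestricted pump. The second is a manifold with all $w_k^2=1/N$, for which $Q=N$ and $QY^2=1$. Therefore

$$
\lim_{T\to\infty}T\epsilon_{\min}=
\begin{cases}
\dfrac{\Gamma}{S^2}\displaystyle\sum_k\frac{|a_k|^2}{w_k^2}, & P=\infty,\ \text{any manifold},\\[3ex]
\Gamma\Big(\dfrac N{S^2}+\dfrac1{P^2}\Big), & w_k^2=1/N,\ \text{any }P .
\end{cases}\tag{14}
$$

In every other case the constant is determined within the factor $1+Y^2S^2/P^2$.

The bound (13) is approached by pulses of the form (7), which contain neither $\Gamma$ nor $\Delta_1$. Multiplying both pulses by $\kappa$ divides their leading error by $\kappa^2$, exactly as it divides the limits (14). A single pulse pair therefore comes equally close to the optimum for all the atoms in an inhomogeneous beam, each judged by its local intensity.

The resonantly driven twofold level, Eq. (2) with $\Delta_3=0$, is the simplest example. Here $\lambda_\pm=-\Delta\pm\Omega_c$ and $w_\pm^2=1/2$. For any target $\alpha_3|3\rangle+\alpha_4|4\rangle$, the pump waveform has two tones:

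$$
y(t)=e^{i\Delta(t-T)}\big[\alpha_3\cos\Omega_c(t-T)-i\alpha_4\sin\Omega_c(t-T)\big].
$$

In Ref. [4] this control field yields the two states $(|3\rangle\pm|4\rangle)/\sqrt2$. It now yields the whole Bloch sphere, with the same optimal error $\Gamma(2/S^2+1/P^2)/T$ at every point. If one instead detunes the control field to make the target a dressed state, then $Q=1/|\alpha_3|^2$. By Eq. (11), the leading error is then at least $\Gamma/(|\alpha_3|^2S^2T)$, whose coefficient diverges as the target approaches $|4\rangle$.

We turn to the proof of Eq. (9). The usual adiabatic criterion does not apply, since the pump oscillates at the level spacings, so we compare $\Psi$ with a trial function. Let $\Phi$ be absolutely continuous and satisfy $\dot\Phi+iH\Phi=R+\rho|2\rangle$. Put $E=\Phi-\Psi$ and

$$
n(t)^2=\|E(t)\|^2+\Gamma\int_0^t|E_2|^2dt' .
$$

Then $d(n^2)/dt=2\,\mathrm{Re}\langle E|R\rangle+2\,\mathrm{Re}(E_2^*\rho)$. Integrating, applying the Cauchy–Schwarz inequality to the last term and dividing by $\max n$ gives

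$$
\max_t n\le\|E(0)\|+2\int_0^T\|R\|\,dt+2\Big(\frac1\Gamma\int_0^T|\rho|^2dt\Big)^{1/2}.\tag{15}
$$

The last term is absent if $\rho=0$, and then $\Gamma=0$ is allowed. By Eq. (4) and the triangle inequality,

$$
\bigg|\sqrt\epsilon-\Big(\|\Pi\Phi(T)\|^2+\Gamma\int_0^T|\Phi_2|^2dt\Big)^{1/2}\bigg|\le\max_t n .\tag{16}
$$

The trial function uses two bounded vectors,

$$
v(t)=\sum_{j\ne k}\frac{w_j\,a_k(t)}{iw_k(\lambda_j-\lambda_k)}\Big(\phi_j-\frac{w_j}{w_k}\phi_k\Big),\qquad
z(t)=\sum_k\frac{\lambda_k+\Delta_1+i\Gamma/2}{w_k^2}\,a_k(t)\phi_k .
$$

Since $|3\rangle=\sum_jw_j\phi_j$, they obey

$$
\dot v+iMv=\eta|3\rangle-\psi(t),\qquad\langle3|v\rangle=0,
$$

$$
\dot z+iMz=0,\qquad\langle3|z\rangle=i\dot\eta+(\Delta_1+i\Gamma/2)\eta .\tag{17}
$$

For a small cutoff $m>0$, set $\mu=\max(\cos\vartheta,m)$ and $q=\dot\vartheta/(\Omega^2\mu)$, and take

$$
\Phi=\Big(b,\ \ -\frac{i\dot\vartheta\,\eta}{\Omega},\ \ -\sin\vartheta\,\psi(t)-\dot\vartheta\cos\vartheta\,v-iqz\Big).\tag{18}
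$$

Substitution into Eq. (1), using Eqs. (7), (8) and (17), gives $\rho=0$ and the following three components of $R$:

$$
\begin{aligned}
R_1&=-\beta\,\frac{d}{dt}(\dot\vartheta\sin\vartheta),\\
R_2&=-i\eta\,\frac{d}{dt}\Big(\frac{\dot\vartheta}{\Omega}\Big)+\Big[\frac{\dot\vartheta}{\Omega}\Big(\frac{\cos\vartheta}{\mu}-1\Big)-\frac{\dot\vartheta^2\sin\vartheta\,\beta}{\Omega\mu}\Big]\langle3|z\rangle,\\
R_M&=-v\,\frac{d}{dt}(\dot\vartheta\cos\vartheta)-\dot\vartheta^2\sin\vartheta\,\beta^*\eta\,|3\rangle-i\dot q\,z .
\end{aligned}\tag{19}
$$

Admissibility implies that $\cos\vartheta$ is comparable to $(1-s)^2$ and that $\vartheta'=O(1-s)$, so $\vartheta'^2/\mu$ is bounded. Every term in Eq. (19) is therefore $O(T^{-2})$ uniformly in $t$ and $m$, with two exceptions.

The first is the term containing $\cos\vartheta/\mu-1$. It vanishes unless $1-s=O(\sqrt m)$, and its time integral is $O(m)$. The second is $\dot qz$. Since $|\mu'|\le|\vartheta'|$, we have $q'=O[1/(T\mu)]$. Also $\int_0^1ds/\mu=O(m^{-1/2})$, so this term contributes $O[1/(T\sqrt m)]$.

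As $E(0)=O(1/T)$, the choice $m\propto T^{-2/3}$ in Eq. (15) gives $\max n=O(T^{-2/3})$. At the final time $\dot\vartheta=0$, so $\Phi(T)=-\psi$ and $\Pi\Phi(T)=0$. Finally, $|\eta|^2$ equals $Q$ plus oscillating terms, and integrating these by parts gives

$$
\int_0^T|\Phi_2|^2dt=\frac{QI}{T}+O(T^{-2}).
$$

Equation (9) now follows from Eq. (16). All constants depend only on $M$, the envelopes and upper bounds on $\Gamma$ and $|\Delta_1|$, which gives the stated uniformity.

For the robustness statement, let $\Gamma>0$ and change both fields by $O(1/T)$, uniformly in time. Keep the same $\Phi$. The changes in $R_1$ and $R_M$ are $O(T^{-2})$, because $\Phi_2=O(1/T)$. The change in $R_2$ is $O(1/T)$, and we count it as $\rho$. Equations (15) and (16) then give $\epsilon=O(1/T)$. This covers the omission of $\beta$. Multiplying the pump by $\kappa_p$ and the Stokes field by $\kappa_s$ produces, up to such a change, the pulses (7) for new admissible envelopes, with $\tan\vartheta$ multiplied by $\kappa_p/\kappa_s$. That case is thus covered too.

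To prove Eq. (13) for finite $P$, we use at each instant the strongest fields allowed. Define

$$
\Omega_0(\vartheta)=\min\Big(\frac S{\cos\vartheta},\frac P{Y\sin\vartheta}\Big),\qquad
L=\int_0^{\pi/2}\frac{d\vartheta}{\Omega_0}=\sqrt{\frac1{S^2}+\frac{Y^2}{P^2}} .
$$

For small $\sigma>0$, choose

$$
\vartheta'=L\,\Omega_0(\vartheta)\,p(s),\qquad p(s)=\frac{\min[1,(1-s)/\sigma]}{1-\sigma/2},\qquad\Omega=(1-\sigma)\,\Omega_0(\vartheta).\tag{20}
$$

Since $\int_0^1p\,ds=1$, we have $\vartheta(1)=\pi/2$, and the envelopes are admissible. The Stokes field satisfies $|\Omega_s|\le(1-\sigma)S+O(1/T)\le S$ for large $T$. The pump satisfies $|\Omega_p|\le P|y|/Y$, so Eq. (5) gives the second constraint in Eq. (10). Moreover,

$$
I=\frac{L^2}{(1-\sigma)^2}\int_0^1p^2ds\ \longrightarrow\ L^2\qquad(\sigma\to0).
$$

Equation (9) then gives Eq. (13), and the case $P=\infty$ follows by taking $P$ arbitrarily large. If the peak of the pump is limited to $P$, the same construction with $Y$ replaced by $1$ applies, because $|y|\le1$.

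For the lower bounds, consider arbitrary pulses obeying Eq. (10), and put $\ell=\int_0^T|C_2|^2dt$. The third line of Eq. (1) gives

$$
x(t)=-i\int_0^te^{-iM(t-t')}|3\rangle\,\Omega_s^*(t')C_2(t')\,dt' .\tag{21}
$$

We project this on $\chi=\sum_k(a_k/w_k^2)\phi_k$. By Eq. (5),

$$
|\langle\chi|x(T)\rangle|=\Big|\int_0^T\eta^*\Omega_s^*C_2\,dt\Big|\le S\sqrt{Q(T+\tau)\ell}.
$$

Write $\chi=Q\psi+\chi_\perp$, and let $x_\perp$ be the part of $x(T)$ orthogonal to $\psi$. Equation (4) shows that $\|x_\perp\|^2+\Gamma\ell\le\epsilon$. Hence

$$
\begin{aligned}
Q\sqrt{1-\epsilon}&\le\|\chi_\perp\|\,\|x_\perp\|+S\sqrt{Q(T+\tau)\ell}\\
&\le\Big[\|\chi\|^2-Q^2+\frac{S^2Q(T+\tau)}{\Gamma}\Big]^{1/2}\sqrt\epsilon .
\end{aligned}
$$

Squaring and using $\|\chi\|^2\le Q/w_{\min}^2$ proves Eq. (11).

For Eq. (12), it suffices to consider a sequence of pulses with $T\to\infty$ and $\epsilon\to0$. Then $\ell\le\epsilon/\Gamma\to0$. From

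$$
\frac{d}{dt}|C_2|^2\le-\Gamma|C_2|^2+2|C_2|\,(|\Omega_p|+S)
$$

we obtain

$$
|C_2(t)|^2\le2\sqrt\ell\,\Big[\int_0^te^{-2\Gamma(t-t')}(|\Omega_p|+S)^2dt'\Big]^{1/2}.
$$

By Eq. (10) the bracket is bounded, so $C_2\to0$ uniformly in time.

Put $A=1/(w_{\max}S)$, $B=1/P$ and $D=\sqrt{A^2+B^2}$. Since $\|x(T)\|\to1$, there is a time $t_*$ at which $\|x(t_*)\|=A/D$. The norm balance then gives $|C_1(t_*)|=B/D-o(1)$. Let $\ell_1$ and $\ell_2$ be the parts of $\ell$ before and after $t_*$. Projecting Eq. (21) on the unit vector along $x(t_*)$ and using Eq. (5) gives

$$
A/D\le w_{\max}S\sqrt{(t_*+\tau)\ell_1}.
$$

After $t_*$, the amplitude $|C_1|$ must fall to at most $\sqrt\epsilon$. The first line of Eq. (1) and the pump constraint therefore give

$$
B/D-o(1)\le P\sqrt{(T-t_*+\tau)\ell_2}.
$$

We multiply these two inequalities by $A$ and $B$, respectively, add them and apply the Cauchy–Schwarz inequality:

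$$
D-o(1)\le\sqrt{(T+2\tau)\ell}\le\sqrt{(T+2\tau)\epsilon/\Gamma}.
$$

This proves Eq. (12) and completes the proof of Eq. (14).

Equation (14) also identifies the best fixed control fields for an $N$-fold manifold when the pump is unrestricted. The largest value of $Q$ over all targets is $1/w_{\min}^2$, and its uniform average is $N^{-1}\sum_kw_k^{-2}$. Because $\sum_kw_k^2=1$, both are at least $N$, with equality only for equal $w_k$. Equal weights are realized by a ladder of resonant control fields with couplings

$$
\Omega_j=\frac{j\delta}{2}\sqrt{\frac{N^2-j^2}{4j^2-1}},\qquad j=1,\dots,N-1,\tag{22}
$$

between $|j+2\rangle$ and $|j+3\rangle$. Indeed, this is the Jacobi matrix of the discrete Chebyshev polynomials, whose spectral measure gives weight $1/N$ to each of $N$ points with spacing $\delta$ [14]. For the threefold system of Ref. [4] the condition reads $\Omega_c=\sqrt2\,\Omega_d$. One such ladder produces every $N$-component superposition with the leading error $\Gamma(N/S^2+1/P^2)/T$.

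The scheme extends further to an initial superposition in a second manifold, which is the problem posed in Ref. [5]. Let $|1\rangle$ belong to a manifold $\tilde M$ with the same properties as $M$. Define $\tilde\psi(t)$, $\tilde y$ and $\tilde\eta$ from the freely evolving initial state, as in Eq. (3). Assume that $\Gamma>0$ and that all sums $\lambda_k+\tilde\lambda_j$ are distinct. We apply

$$
\Omega_p=\Omega\sin\vartheta\;y(t),\qquad\Omega_s=\Omega\cos\vartheta\;\tilde y(t),\tag{23}
$$

so that the pump carries the spectrum of the target and the Stokes field that of the initial state. By the assumption on the sums, the part of $\tilde y^*\tilde\eta\eta|3\rangle$ that is resonant with $M$ is exactly $\psi(t)$. Likewise, the part of $y^*\eta\tilde\eta|1\rangle$ that is resonant with $\tilde M$ is $\tilde\psi(t)$. There are therefore bounded solutions of

$$
\dot v+iMv=\tilde y^*\tilde\eta\eta|3\rangle-\psi(t),\qquad
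\dot{\tilde v}+i\tilde M\tilde v=y^*\eta\tilde\eta|1\rangle-\tilde\psi(t).
$$

The trial function

$$
\Phi=\Big(\cos\vartheta\,\tilde\psi(t)-\dot\vartheta\sin\vartheta\,\tilde v,\ \ -\frac{i\dot\vartheta\,\eta\tilde\eta}{\Omega},\ \ -\sin\vartheta\,\psi(t)-\dot\vartheta\cos\vartheta\,v\Big)
$$

has residuals $O(T^{-2})$ in both manifolds and $\rho=O(1/T)$ in the excited level. Equations (15) and (16) give $\epsilon=O(1/T)$ for all admissible envelopes. Arbitrary superpositions are thus transferred between the two manifolds without neglecting any cross coupling.

To summarize, a pump that reproduces the free evolution of the target makes every superposition in a manifold accessible to STIRAP, with fixed control fields. The explicit pulses (7) and (20) keep the insensitivity of STIRAP to intensities and single-photon detuning, and they approach the least possible error, given by Eq. (14). The sharp constants refer to long pulses and a fixed manifold, whereas Eq. (11) holds for every duration. For a finite pump and unequal weights, the exact constant between our bounds remains open. As in Ref. [4], the dressed energies must be known: by Eqs. (15) and (16), an error $V$ in $M$ changes $\sqrt\epsilon$ by at most $2\|V\|T$.
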